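\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{introalgo}{Algorithm}

\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
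\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dv}{div}

\title{Computing automorphisms without the Cox ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that computes the automorphism group of a Mori dream space in characteristic zero from projective equations alone. It needs neither the Cox ring nor the Picard number, and it also decides whether two Mori dream spaces are isomorphic. A second algorithm works in every characteristic and takes the Picard number as an additional input. It applies to all projective varieties whose ample cone is covered by the translates of a rational polyhedral cone of nef classes, and it returns the unit component of the automorphism group scheme and a finite presentation of the possibly infinite group of components.
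\end{abstract}

\maketitle

\section{Introduction}

This paper is about computing the automorphism group of a projective variety $X$ from its equations. The starting point is the case of a Mori dream space, that is, a normal projective variety for which both the divisor class group $\Cl(X)$ and the Cox ring
$$
\mathcal{R}(X) \ = \ \bigoplus_{[D]\in\Cl(X)} \Gamma(X,\OO(D))
$$
are finitely generated. All algorithms work over the algebraic closure $\KK$ of an explicitly given finitely generated field, for instance over $\overline{\QQ}$.

Building on~\cite{Co,AHHL}, Hausen, Keicher and Wolf~\cite{HKW} compute the Hopf algebra of $\Aut(X)$ for a Mori dream space in characteristic zero; see~\cite{Ke} for an implementation. Their input is a presentation of the Cox ring and an ample class. This is much more than a set of equations for $X$. It determines, for example, the Picard number $\rho(X)$, and even for smooth $X$ the general algorithm for $\rho(X)$ in~\cite{PTvL} terminates only if the Tate conjecture holds for $X$. Starting from equations, Yasuda~\cite{Ya} computes the isomorphisms whose graphs have a given Hilbert polynomial. He finds enough polynomials to decide isomorphy for curves, for smooth varieties with big canonical or anticanonical class and for K3 surfaces with finite automorphism group. Our first result removes the Cox ring from the input of~\cite{HKW}. It assumes no conjecture and no condition on the singularities; see Algorithm~\ref{algo:mds}.

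\begin{introalgo}
\emph{Input:} equations of a Mori dream space $X$ in a projective space, in characteristic zero.
\emph{Output:} generators and relations for the Hopf algebra of $\Aut(X)$, and the action on $X$.
\end{introalgo}

Applying this to a product gives the following, see Theorem~\ref{thm:iso}.

\begin{introtheorem}
In characteristic zero, it is decidable whether two Mori dream spaces given by projective equations are isomorphic.
\end{introtheorem}

Our second result removes finite generation of the Cox ring, normality and the assumption on the characteristic. Say that a projective variety $X$ is \emph{of polyhedral type} if there is a rational polyhedral cone $\Pi$ with
$$
\Pi \ \subseteq \ \Nef(X), \qquad\qquad \Amp(X) \ \subseteq \ \Aut(X)\cdot\Pi .
$$
The term follows~\cite{Lo}. Every variety with a rational polyhedral nef cone is of polyhedral type, and so is every variety satisfying the Morrison--Kawamata cone conjecture. Thus $\Aut(X)$ may have infinitely many components. See Algorithms~\ref{algo:aut} and~\ref{algo:iso} for the following.

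\begin{introalgo}
\emph{Input:} equations of a projective variety $X$ of polyhedral type, in any characteristic, and the number $\rho(X)$.
\emph{Output:} the group scheme $\Aut(X)^0$, a finite presentation of $\Aut(X)/\Aut(X)^0$ with explicit automorphisms as generators, and a test whether any given projective variety is isomorphic to $X$.
\end{introalgo}

Some hypothesis is needed here, since the group of components need not be finitely generated~\cite{Le}. Related earlier algorithms concern special classes: Shimada~\cite{Sh} computes generators for K3 surfaces from lattice data, and Alp\"oge and Lawrence~\cite[Thm.~7.11]{AL} decide isomorphy of abelian varieties over number fields. Closest to our argument is~\cite[Sec.~11]{Ya}, where a rational polyhedral nef cone is computed and then used to bound polarizations. We never compute the nef cone, and we do not require nef classes to be semiample or effective.

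Section~\ref{sec:cones} introduces the substitute for the nef cone, which we call a reduction cone. Its defining properties can be confirmed by a finite computation. Section~\ref{sec:algos} derives the second algorithm from this. For the first one, it then suffices to find explicit divisors whose span contains the $\Aut(X)$-orbit of the hyperplane class. Section~\ref{sec:fib} constructs a fibration of a Mori dream space along which the needed case of the Tate conjecture follows from known results. Section~\ref{sec:mds} shows that the orbit can be located without knowing the divisor classes of the base. Applications are given in Section~\ref{sec:appl}.

These are computability results. Unlike that of~\cite{HKW}, our algorithms involve exhaustive searches, and we give no bound on their running time. The first algorithm relies on $X$ being a Mori dream space and does not test this. We do not remove the input $\rho(X)$ from the second algorithm in general.

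\tableofcontents

\section{Automorphisms and the ample cone}
\label{sec:cones}

We describe finite data which bound the polarizations of a given degree and determine a presentation of the group of components. Propositions~\ref{prop:bound} and~\ref{prop:pres} say what these data achieve, and Proposition~\ref{prop:exist} shows that they exist.

Varieties are integral. Throughout the paper, $X$ is a projective variety of dimension $n\ge 2$ with hyperplane class $H$; for curves, the degree determines the numerical class and there is nothing to bound. Let $N^1(X)$ be the lattice of line bundles modulo numerical equivalence and set
$$
N \ := \ N^1(X)_\RR, \qquad\qquad G \ := \ \Aut(X)/\Aut(X)^0 .
$$
The group $G$ acts on $N$ by $gD:=(g^{-1})^*D$. We write
$$
(D,E) \ := \ D\cdot E\cdot H^{n-2}, \qquad \xi(D) \ := \ (D,H), \qquad
G_\xi \ := \ \{g\in G;\ \xi\circ g=\xi\}.
$$
By the Hodge index theorem~\cite{Kl}, the form $(\ ,\ )$ is nondegenerate of signature $(1,\rho(X)-1)$. The same theorem gives $D\cdot A^{n-1}>0$ for every nef class $D\neq 0$ and every rational ample class $A$.

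We call a subset of $N$ \emph{null} if there is a subvariety $V\subseteq X$ of some dimension $k\ge1$ such that $D^k\cdot V=0$ for all $D$ in its linear span. This span then contains no ample class.

\begin{lemma}
\label{lem:basic}
In the above setting, the following hold.
\begin{enumerate}
\item A rational polyhedral cone $F\subseteq\Nef(X)$ containing no ample class is null.
\item Every $x\in\Amp(X)$ has a neighborhood $U$ such that, for each $c\in\RR$, only finitely many $g\in G$ satisfy $\xi(gx')\le c$ for some $x'\in U$. In particular, $G_\xi$ is finite and $G$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $u$ be the sum of a finite set of integral generators of $F$. By the Nakai--Moishezon criterion, $u^k\cdot V\le 0$ for some subvariety $V$ of dimension $k\ge 1$. This number is a positive combination of all $k$-fold products of generators with $V$. These products are nonnegative because the generators are nef. So they all vanish.

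For (2), choose $U$ and $\varepsilon>0$ such that $x'-\varepsilon H$ is nef for all $x'\in U$. Then $\xi(gx')\le c$ implies $\xi(gH)\le c/\varepsilon$. By the Hodge index theorem, only finitely many lattice points $D$ satisfy $(D,D)>0$ and $0<\xi(D)\le c/\varepsilon$. Finally, the class $gH$ determines the Hilbert polynomial of the graph of $g^{-1}$, which leaves finitely many components of $\Aut(X)$.
\end{proof}

\begin{definition}
\label{def:red}
Let $W\subseteq N$ be a rational subspace containing $H$, and let $\Lambda\subseteq W_\QQ$ be a lattice containing $W\cap N^1(X)$. Let $P\subseteq W$ be a pointed rational polyhedral cone of full dimension which contains an ample class. Denote by $v_1,\dots,v_k$ the Hilbert basis of $P\cap\Lambda$, and set $v_I:=\sum_{i\in I}v_i$ for nonempty $I\subseteq\{1,\dots,k\}$. We call $P$ a \emph{reduction cone} in $W$ if the following hold.
\begin{enumerate}
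\item[(R1)] All intersection numbers $v_{i_1}\cdots v_{i_n}$ are nonnegative.
\item[(R2)] For each $I$, either $\{v_i;\ i\in I\}$ is null, or $v_I$ is ample and $v_i\cdot v_I^{n-1}>0$ for all $i\in I$.
\item[(R3)] Each facet $F$ of $P$ is null or a \emph{wall}. A wall contains an ample class and comes with an element $g_F\in G$ preserving $W$ such that $\xi\circ g_F-\xi$ vanishes on $F$ and is positive on $P\setminus F$.
\end{enumerate}
For $d>0$, let $P(d)$ be the set of all $\sum_{i\in I}a_iv_i$, where $v_I$ is ample and the $a_i$ are positive integers with $\sum_{i\in I} a_i\,(v_i\cdot v_I^{n-1})\le d$. By (R2), this set is finite.
\end{definition}

Note that a reduction cone is not required to consist of nef classes. The next statement is an effective form of the usual passage from a polyhedral fundamental domain to finiteness of polarizations, compare~\cite{St}.

\begin{proposition}
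\label{prop:bound}
Let $P$ be a reduction cone in $W$. Every ample $D\in W\cap N^1(X)$ with $D^n\le d$ is moved into $P(d)$ by an element of the group generated by the $g_F$. In particular, if $P$ has no walls, then $D\in P(d)$.
\end{proposition}

\begin{proof}
On the orbit of $D$ under this group, $\xi$ takes positive integer values. So we may assume that $\xi(D)$ is minimal. Then $D$ satisfies the inequalities of all walls. The convex set $\Amp(X)\cap W$ meets $P$ and avoids the span of every null facet. Hence $D$ satisfies the inequalities of the null facets as well, and $D\in P\cap\Lambda$. Write $D=\sum_{i\in I}a_iv_i$ with positive integers $a_i$. As $D$ is ample, the second alternative of (R2) holds for $I$. Now (R1) and $a_i\ge1$ give $d\ge D^n\ge D\cdot v_I^{n-1}$.
\end{proof}

To obtain relations, we use a variant of Poincar\'e's polyhedron method and the standard passage from simply connected complexes to presentations~\cite{Bro}.

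\begin{construction}
\label{con:graph}
Let $P$ be a reduction cone in $N$. Set $\eta_F:=\xi\circ g_F$ for each wall~$F$. Let $\GG$ be the graph with vertex set $\Xi:=\{\xi\circ g;\ g\in G\}\subseteq N^*$ and edges $\{\xi\circ g,\eta_F\circ g\}$, where $g\in G$ and $F$ is a wall. We call $P$ \emph{complete} if the following hold.
\begin{enumerate}
\item[(R4)] The graph $\GG$ is connected and the neighbors of $\xi$ are exactly the $\eta_F$.
\item[(R5)] Each face of codimension two is null, or it is the intersection of two walls $F,F'$ such that $\eta_F$ and $\eta_{F'}$ are joined by a path in $\GG$ with all vertices in
$$
\bigl(\xi+\cone(\eta_F-\xi,\ \eta_{F'}-\xi)\bigr)\setminus\{\xi\}.
$$
\end{enumerate}
Closing up the paths of (R5) through $\xi$ gives finitely many closed paths. Let $b\ge2$ be a bound for their lengths. Let $J\subseteq G$ be the union of $G_\xi$ and the cosets $G_\xi g_F$.
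\end{construction}

\begin{proposition}
\label{prop:pres}
Let $P$ be a complete reduction cone. Then $G$ is presented by the finite set $J$ and all relations of length at most $b+1$ among its elements.
\end{proposition}

In the proof we use the following observation. Call a wall $F$ \emph{visible} from $y\in\Amp(X)$ if $\eta_F(y)<\xi(y)$.

\begin{lemma}
\label{lem:visible}
Any two walls $F\ne F'$ visible from $y\in\Amp(X)$ are linked by a chain of visible walls, where consecutive members meet in a face of codimension two containing an ample class.
\end{lemma}

\begin{proof}
Choose general ample classes $p,p'$ in the relative interiors of $F,F'$. The affine plane $A$ through $y,p,p'$ meets the interior of $P$. It meets no face $E$ of codimension at least three. Indeed, the affine span of $y$ and $E$ has codimension at least two, so the general line through $p,p'$ avoids it, also at infinity, and $y\notin E$.

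The sides of the polygon $P\cap A$ which are visible from $y$ form an arc containing $p$ and $p'$. The part of this arc between $p$ and $p'$ lies in the triangle with vertices $y,p,p'$, and hence in $\Amp(X)$. The facets through which it runs form the desired chain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pres}]
We first show that every closed path in $\GG$ can be contracted by means of closed paths of length at most $b$. Choose $x\in\Amp(X)$ such that the \emph{heights} $\eta(x)$, where $\eta\in\Xi$, are pairwise different. Let $\xi\circ g$ be the highest vertex of a nonconstant closed path. By (R4), at each visit it is preceded and followed by vertices $\eta_F\circ g$ and $\eta_{F'}\circ g$, where $F$ and $F'$ are visible from $y:=gx$. If $F=F'$, delete the visit. Otherwise, apply (R5) along the chain of Lemma~\ref{lem:visible} and translate by $g$. This replaces the visit by a path through lower vertices. By Lemma~\ref{lem:basic}, only finitely many vertices lie below a given height. So the procedure ends with a constant path.

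Let $\widetilde G$ be the group given by the presentation. By (R4), we have $J=J^{-1}=G_\xi JG_\xi$. The relations of length three embed $G_\xi$ into $\widetilde G$. Consider the connected graph with vertex set $G_\xi\backslash\widetilde G$ in which $G_\xi g$ is joined to $G_\xi tg$ for $t\in J\setminus G_\xi$. The relations of length at most three show that it is a covering of $\GG$. Those of length at most $b+1$ show that closed paths of length at most $b$ lift to closed paths. Thus the covering is trivial, and $\widetilde G\to G$ is bijective.
\end{proof}

We turn to existence. That the cone $\DD$ below is polyhedral is due to Looijenga~\cite{Lo}; we include a short argument.

\begin{proposition}
\label{prop:exist}
The following hold for any choice of the lattice $\Lambda$.
\begin{enumerate}
\item If $\Nef(X)$ is rational polyhedral, then $\Nef(X)\cap W$ is a reduction cone without walls, for every rational subspace $W$ containing $H$.
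\item If $X$ is of polyhedral type, then a complete reduction cone in $N$ is given by
$$
\DD \ := \ \{x\in\Nef(X);\ \xi(gx)\ge\xi(x)\text{ for all } g\in G\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
A rational polyhedral cone of nef classes satisfies (R1). It satisfies (R2) by Lemma~\ref{lem:basic}, because $\cone(v_i;\ i\in I)$ contains an ample class only if $v_I$ is ample. The facets of $\Nef(X)\cap W$ contain no ample class and thus are null. This proves~(1).

For (2), let $w_1,\dots,w_l$ be integral generators of a cone $\Pi$ as in the definition of polyhedral type. Apply Dickson's lemma to the vectors $(\xi(gw_j))_j\in\ZZ_{\ge0}^l$. We obtain $g_1,\dots,g_s\in G$ such that each $\xi\circ g$ is bounded below on $\Pi$ by some $\xi\circ g_i$. Let $\Pi_i\subseteq\Pi$ be the subcone on which $\xi\circ g_i$ is the smallest of these $s$ forms. Then $g_i\Pi_i\subseteq\DD$. The sum $\Pi'$ of all $\gamma g_i\Pi_i$ with $\gamma\in G_\xi$ is a rational polyhedral subcone of $\DD$, and its countably many translates cover $\Amp(X)$. In particular, $\DD$ has interior points. If $x$ is one of them, then $gx\in\Pi'$ for some $g$. As $x$ and $gx$ both lie in $\DD$, the form $\xi\circ g-\xi$ vanishes at $x$. Being nonnegative on $\DD$, it is zero. Thus $g\in G_\xi$ and $x\in\Pi'$. We conclude $\DD=\Pi'$.

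For ample $x$, let $\Xi_x$ be the finite set of those $\eta\in\Xi$ for which $\eta(x)$ is minimal. We have $\Xi_x=\{\xi\}$ for interior points $x$ of $\DD$. By transitivity, every element of $\Xi$ is a vertex of the convex hull of $\Xi$, so no three are collinear. By Lemma~\ref{lem:basic}, near an ample $x\in\DD$ the cone $\DD$ is given by the inequalities $\eta\ge\xi$ with $\eta\in\Xi_x$. Hence $x$ lies in the relative interior of a facet $F$ if and only if $\Xi_x$ has two elements. In this case $F$ is a wall and $\Xi_x=\{\xi,\eta_F\}$. Together with Lemma~\ref{lem:basic}, this gives (R3). It also shows that the edges of $\GG$ are exactly the sets $\Xi_x$ with two elements. In particular, the neighbors of $\xi$ are the $\eta_F$.

Fix an interior point $x$ of $\DD$. If $\xi\circ g\ne\xi$, then the ample class $gx$ lies outside $\DD$, so some wall is visible from it. Thus $\xi\circ g$ has a neighbor with a smaller value at $x$. By descent, $\GG$ is connected. This proves (R4).

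Finally, a face of codimension two which is not null is the intersection of two walls $F,F'$ and has an ample class $x$ in its relative interior. Then $\Xi_x$ is the vertex set of a convex polygon in $\xi+\cone(\eta_F-\xi,\eta_{F'}-\xi)$, with $\eta_F$ and $\eta_{F'}$ adjacent to $\xi$. The end points of each side form a set $\Xi_{x'}$ with $x'$ close to $x$, hence an edge of $\GG$. The sides not containing $\xi$ give the path required in (R5).
\end{proof}

\section{Basic algorithms}
\label{sec:algos}

We turn the preceding section into algorithms, still in arbitrary characteristic. Standard Gr\"obner basis routines are used freely, for instance for images, components and cohomology of coherent sheaves. To \emph{search} for an object means to run through all finite descriptions in parallel, trying to confirm the required properties. If these can be confirmed in finite time, then the search succeeds whenever such an object exists.

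\begin{remark}[Computing with numerical classes]
\label{rem:num}
Line bundles, subvarieties and automorphisms of $X$ can be enumerated. Intersection numbers are computed from Euler characteristics. Let $W\subseteq N$ be spanned by $H$ and further given line bundles. By the Hodge index theorem, $(\ ,\ )$ is nondegenerate on $W$. So the Gram matrix yields all numerical relations among these bundles and a basis of $W$ consisting of line bundles. We take for $\Lambda$ the dual of the lattice spanned by this basis; it contains $W\cap N^1(X)$. The Euler characteristic of line bundles extends to a polynomial $\chi$ of degree at most $n$ on $N$, see~\cite{Kl}, and we obtain it on $W$ by interpolation.

Ampleness of a rational class is confirmed by finding a very ample multiple. Nullity is confirmed by finding a subvariety $V$. Hence we can search for reduction cones in $W$, and we can list the sets $P(d)$.
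\end{remark}

The first algorithm is that of~\cite[Sec.~6]{Ya}, in a form which is independent of the characteristic.

\begin{algorithm}[Computing isomorphisms of a given class]
\label{algo:hilb}
\emph{Input:} $X$, a projective variety $X'$ of dimension $n$ with hyperplane class $H'$, and a class $D\in W_\QQ$.
\begin{itemize}
\item Compute $p(t):=\chi(t(H+D))$. If it is not of degree $n$, return the empty scheme.
\item Compute the Hilbert scheme $\mathcal H$ of $X\times X'$ for $p$ in the Segre embedding, and its universal family $\mathcal Z$, see~\cite[Lemma~8.23]{PTvL}.
\item For each of the projections $\mathcal Z\to\mathcal H\times X$ and $\mathcal Z\to\mathcal H\times X'$, compute the support of the ideal sheaf of the relative diagonal and remove its image from $\mathcal H$.
\end{itemize}
\emph{Output:} the remaining scheme $\Iso_D(X,X')$ with its universal family. It is a finite union of connected components of the scheme of isomorphisms $\varphi\colon X\to X'$, and it contains all $\varphi$ with $\varphi^*H'\equiv D$.
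\end{algorithm}

\begin{proof}
The graph of such a $\varphi$ has Hilbert polynomial $p$. The last step keeps exactly those subschemes for which both projections are monomorphisms, that is, closed immersions. Since $X$ and $X'$ are integral of dimension $n=\deg p$, these are the graphs of isomorphisms.
\end{proof}

For $X'=X$ and $D=H$, the component of the identity is the scheme $\Aut(X)^0$, and the universal family gives its action. In particular, we can decide whether two given automorphisms agree in $G$.

\begin{algorithm}[Computing $\Aut(X)$ for polyhedral type]
\label{algo:aut}
\emph{Input:} a projective variety $X$ of polyhedral type and the number $\rho(X)$.
\begin{itemize}
\item Search for line bundles spanning $N$, and compute $\Aut(X)^0$.
\item Search for a reduction cone $P$ in $N$.
\item Let $S\subseteq G$ consist of the $g_F$ and the components of all $\Iso_D(X,X)$ with $D\in P(H^n)$. Represent each element by an automorphism.
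\item Select $G_\xi$ among the components of the finitely many $\Iso_D(X,X)$ with $D\in\Lambda$, $\xi(D)=H^n$ and $(D,D)>0$.
\item Search for a complete reduction cone. For its set $J$ and its bound $b$, list the relations of length at most $b+1$.
\end{itemize}
\emph{Output:} the group scheme $\Aut(X)^0$ and a finite presentation of $G$.
\end{algorithm}

\begin{proof}
Proposition~\ref{prop:exist} guarantees the existence of both cones. Let $g\in G$. By Proposition~\ref{prop:bound}, there is an $s$ in the group generated by the $g_F$ such that $(gs^{-1})^*H=sg^{-1}H$ lies in $P(H^n)$. Then $gs^{-1}\in S$. So $S$ generates $G$.

Consequently, completeness can be confirmed in finite time. The graph $\GG$ is connected as soon as $\xi$ is joined to $\xi\circ s$ for all $s\in S$. The edges through $\xi$ arise from the finite sets $G_\xi$ and $g_F^{-1}G_\xi$. Condition (R5) asks for finitely many subvarieties and paths. The output is correct by Proposition~\ref{prop:pres}.
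\end{proof}

\begin{algorithm}[Testing isomorphy]
\label{algo:iso}
\emph{Input:} $X$ and $\rho(X)$ as in Algorithm~\ref{algo:aut}, and an arbitrary projective variety $X'$ of dimension $n$ and degree $d$.
\begin{itemize}
\item Search for a reduction cone $P$ in $N$.
\item Compute $\Iso_D(X,X')$ for all $D\in P(d)$.
\end{itemize}
\emph{Output:} an isomorphism $X\to X'$ if one of these schemes is nonempty, and otherwise the answer $X\not\cong X'$.
\end{algorithm}

\begin{proof}
If $\varphi\colon X\to X'$ is an isomorphism, then Proposition~\ref{prop:bound} gives an automorphism $g$ of $X$ with $(\varphi\circ g)^*H'\in P(d)$.
\end{proof}

\section{Fibrations of Mori dream spaces}
\label{sec:fib}

Here we provide the geometric input for dispensing with the Picard number; the result is Proposition~\ref{prop:tower}. In this section and the next, $\KK$ is of characteristic zero and $X$ is a Mori dream space. We use the following standard facts, see~\cite{HK} and~\cite[Sec.~3.3.2, 4.3.3]{ADHL}.
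\begin{enumerate}
\item[(M1)] The effective cone $\Eff(X)\subseteq\Cl(X)_\QQ$ and the cone $\Nef(X)$ are rational polyhedral, and $\Pic^0(X)$ is trivial.
\item[(M2)] For any Weil divisors $D,A$, the algebra $\bigoplus_{i,j\ge0}\Gamma(X,iD+jA)$ is finitely generated.
\item[(M3)] Every movable class becomes semiample on some \emph{small modification}, that is, on a normal projective variety isomorphic to $X$ in codimension one.
\end{enumerate}

Fix a prime $\ell$. For a smooth projective variety $V$ over an algebraically closed field, the \emph{Tate conjecture} will always mean the one for divisors: for a model over a finitely generated field, the classes in $H^2(V,\QQ_\ell(1))$ fixed by an open subgroup of the Galois group are spanned by divisor classes. This does not depend on the model or on the algebraically closed ground field~\cite[Sec.~1]{Mo}.

\begin{definition}
\label{def:tower}
A \emph{tower} for $X$ is a diagram of surjective morphisms of projective varieties
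$$
X \ \xleftarrow{\ \pi\ } \ Y \ \xrightarrow{\ h\ } \ Z \ \xrightarrow{\ q\ } \ T,
$$
where $Y$ and $Z$ are smooth, $\pi$ is birational and the generic fiber $Z_\tau$ of $q$ is geometrically connected. In addition, it comes with a dense open $U\subseteq Y$ on which $h$ is flat, an integer $a>0$, a cycle $\alpha$ on $Z\times X$ of dimension $\dim(Z)$ and a rational equivalence
$$
a\,\Gamma_\pi \ \sim \ (h\times\mathrm{id})^*\alpha \qquad\text{on } U\times X,
$$
where $\Gamma_\pi$ is the graph of $\pi$.
\end{definition}

The last condition is a decomposition of the diagonal in the sense of Bloch and Srinivas~\cite{BS}. For $m\ge1$, consider the finite dimensional vector space
$$
\Theta_m \ := \ \Gamma\bigl(X_{\rm reg},(\Omega^1)^{\otimes m}\bigr).
$$
A function $\varphi\in\KK(X)$ is a \emph{tensor ratio} of weight $m$ if $\varphi\sigma\in\Theta_m$ for some nonzero $\sigma\in\Theta_m$.

\begin{proposition}
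\label{prop:tower}
Every Mori dream space admits a tower such that the geometric generic fiber of $q$ satisfies the Tate conjecture and $\KK(T)\subseteq\KK(X)$ is generated by tensor ratios of a common weight.
\end{proposition}

Two lemmas prepare the proof. The first one combines known theorems; for hyperk\"ahler manifolds with $b_2>3$, it is due to Andr\'e~\cite{An}.

\begin{lemma}
\label{lem:tate}
Let $V$ be a smooth complex projective variety birational to a projective variety with klt singularities and numerically trivial canonical class. Then $V$ satisfies the Tate conjecture.
\end{lemma}

\begin{proof}
The Tate conjecture passes to products and to images under dominant rational maps~\cite[Thm.~5.2]{Ta}. It holds for abelian varieties~\cite{Fa1}. It also holds whenever $\rho=h^{1,1}$. To see this, embed the field of definition into a finite extension of $\QQ_\ell$. The Hodge--Tate decomposition~\cite{Fa2} then bounds the dimension of the space of Tate classes by $h^{1,1}$.

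By the decomposition theorem~\cite[Thm.~1.5]{HP}, the klt model has a finite cover which is a product of an abelian variety, Calabi--Yau varieties of dimension at least three and irreducible symplectic varieties, all with canonical singularities. Resolutions of the Calabi--Yau factors have $h^{2,0}=0$ and thus $\rho=h^{1,1}$. It remains to treat a resolution $\widetilde S$ of a symplectic factor $S$. Here $h^1(\OO_{\widetilde S})=0$ and $h^{2,0}(\widetilde S)=1$. Passing to a crepant model~\cite{BCHM}, we may assume that $S$ is $\QQ$-factorial and terminal.

The Hodge substructure $H^2(S,\QQ)\subseteq H^2(\widetilde S,\QQ)$ contains an ample class of $S$, and its complexification contains $H^{2,0}\oplus H^{0,2}$. If $b_2(S)=3$, then $H^{2,0}\oplus H^{0,2}$ is therefore defined over $\QQ$, and $\rho(\widetilde S)=h^{1,1}(\widetilde S)$.

Let $b_2(S)\ge4$. The locally trivial deformations of $S$ with an ample line bundle form a smooth germ of dimension $b_2(S)-3>0$, on which the period map is an immersion~\cite[Sec.~4, 5]{BL}. So there is a holomorphic disc in a Hilbert scheme, centered at $S$, along which the period is not constant. Let $M$ be a resolution of the Zariski closure of this disc. The disc lifts to $M$; call its center $0$. By the main theorem of~\cite{Nam}, every flat deformation of $S$ is locally trivial. Thus the induced family over $M$ is analytically locally a product along the fiber over~$0$. After shrinking $M$ around $0$, the functorial resolution of the total space is therefore a smooth projective family. Its fiber over $0$ is a resolution of $S$, and its variation of Hodge structure on $H^2$ is not isotrivial. The main theorem of~\cite{Mo} says that every fiber with $h^{2,0}=1$ of such a family satisfies the Tate conjecture.
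\end{proof}

Fix an embedding $\KK\subseteq\CC$ and write $A_0(V):=\CH_0(V_\CC)_\QQ$ for a projective variety $V$ over $\KK$.

\begin{lemma}
\label{lem:factor}
Let $\pi\colon Y\to X$ be a resolution and $h\colon Y\to Z$ a surjective morphism onto a smooth projective variety. Assume that there is a dense open $Y'\subseteq Y$ such that $\pi(y)=\pi(y')$ in $A_0(X)$ for all $y,y'\in Y'(\CC)$ with $h(y)=h(y')$. Then $\pi_*=c\circ h_*$ with a linear map $c\colon A_0(Z)\to A_0(X)$, and there are $U$, $a$ and $\alpha$ as in Definition~\ref{def:tower}.
\end{lemma}

\begin{proof}
Choose a subvariety $\Sigma\subseteq Y$ which meets $Y'$ and is generically finite of some degree $e>0$ over $Z$. Set $c(z):=e^{-1}\pi_*(h^*z\cdot\Sigma)$. For general $z$, the class $h^*z\cdot\Sigma$ is the sum of $e$ points of $Y'\cap h^{-1}(z)$. So $\pi_*$ and $c\circ h_*$ agree on the points of a dense open subset of $Y$, and these generate $A_0(Y)$.

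Set $\alpha_0:=(h,\pi)_*\Sigma$. Apply the identity $\pi_*=c\circ h_*$ to the point given by an embedding $\KK(Y)\subseteq\CC$ over $\KK$. It says that the generic fiber over $Y$ of $e\Gamma_\pi-(h\times\mathrm{id})^*\alpha_0$ becomes torsion in $\CH_0(X_\CC)$. The kernel of $\CH_0(X_{\KK(Y)})\to\CH_0(X_\CC)$ is torsion. Hence a multiple of this cycle is rationally trivial over a dense open subset of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
\emph{Step 1: the variety $Z$.} Among all $\pi$ and $h$ as in Lemma~\ref{lem:factor} such that $h$ has connected fibers, choose one with $\dim(Z)$ minimal; note that $Z=Y$ is allowed. If $Z$ is a point, we are done. Otherwise, observe the following.
\begin{quote}
$(*)$ There is no rational map $Z\dashrightarrow Z'$ with $\dim(Z')<\dim(Z)$ such that $c$ is constant on its fibers in some dense open subset of $Z$.
\end{quote}
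Indeed, we could take $Z'$ smooth and projective with $\KK(Z')$ algebraically closed in $\KK(Z)$. After blowing up $Y$, the map $Y\to Z'$ would contradict minimality.

Applying $(*)$ to the maximal rationally connected fibration, we see that $Z$ is not uniruled. So $K_Z$ is pseudoeffective~\cite{BDPP}.

Next, the sets $h(\pi^{-1}(x))$, where $x\in X(\CC)$, are connected because $X$ is normal, and $c$ is constant on each of them. By the quotient theorem of Campana and Koll\'ar~\cite{Ca},~\cite[IV.4.16]{Ko}, there is a rational map $Z\dashrightarrow Z'$ whose general fibers are the classes of the equivalence relation generated by this proper family. The connecting chains have bounded length, so the description also holds for $\CC$-points. By $(*)$, the general class is finite. Therefore the sets $h(\pi^{-1}(x))$ of positive dimension avoid a dense open subset of $Z$. Over this subset, $X\dashrightarrow Z$ is a proper morphism. In particular, a rational function on $X$ having no pole along the prime divisors that dominate $Z$ lies in $\KK(Z)$.

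\emph{Step 2: the variety $T$.} Fix a nonzero rational form $\omega$ of top degree on $Z$ and set
$$
K_Z \ := \ \dv(\omega), \qquad\qquad D \ := \ \pi_*h^*K_Z .
$$
The class of $D$ is a limit of effective classes. By (M1), some positive multiple of $D$ has a nonzero section. Let $L\subseteq\KK(X)$ be the field generated by the ratios of sections of $mD$, where $m\ge1$. This is the function field of the base of the Iitaka fibration of $D$, and it is algebraically closed in $\KK(X)$. No component of $D$ dominates $Z$, so Step~1 gives $L\subseteq\KK(Z)$.

Passing to a higher smooth model of $Z$, and of $Y$, preserves the conclusions of Step~1 and can only enlarge $D$ and $L$. We choose the model such that the transcendence degree of $L$ is maximal. Then further blow-ups do not change $L$. Pick $m_0$ and sections $s_0,\dots,s_u\in\Gamma(X,m_0D)$ whose ratios generate $L$, and let $T\subseteq\PP^u$ be the image of the map they define. After blowing up, $q\colon Z\to T$ is a morphism. By Lemma~\ref{lem:factor}, we obtain a tower.

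By the definition of $D$, the tensors $s_i\,(h^*\omega)^{\otimes m_0}$ are regular at the generic point of each prime divisor of $X$. Hence they lie in $\Theta_m$ for $m=m_0\dim(Z)$. Thus $\KK(T)=L$ is generated by tensor ratios of weight $m$.

\emph{Step 3: the generic fiber of $q$.} Let $A$ be any divisor on $Z$ and set $A':=\pi_*h^*A$. By (M2), the module $\bigoplus_{i\ge0}\Gamma(X,iD+A')$ over $\bigoplus_{i\ge0}\Gamma(X,iD)$ has finitely many homogeneous generators, say $t$. Each $\Gamma(X,iD)$ spans an $L$-subspace of $\KK(X)$ of dimension at most one. So each $\Gamma(X,iD+A')$ spans an $L$-subspace of dimension at most $t$.

Let $\varphi_1,\dots,\varphi_k\in\Gamma(Z_\tau,iK_Z+A)$ be linearly independent over $L$. There is a homogeneous polynomial $\Phi$, of some degree $j$ and nonzero on $T$, such that all divisors
$$
\dv(\varphi_\nu)+iK_Z+A+q^*\dv(\Phi)
$$
are effective. The function $s:=\Phi(s_0,\dots,s_u)$ satisfies $\dv(s)+jm_0D\ge\pi_*h^*q^*\dv(\Phi)$ on $X$. Hence all $s\varphi_\nu$ lie in $\Gamma(X,(i+jm_0)D+A')$, and we conclude $k\le t$.

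Thus $h^0(Z_\tau,iK_{Z_\tau}+A)$ is bounded in $i$ for every $A$. Moreover, $K_{Z_\tau}$ is pseudoeffective, as $K_Z$ is. This means that the canonical class of the geometric generic fiber has numerical dimension zero in the sense of~\cite{Nak}. Such a variety has a terminal minimal model with numerically trivial canonical class~\cite{Dr,Go}. Now Lemma~\ref{lem:tate} applies.
\end{proof}

\section{Automorphism groups of Mori dream spaces}
\label{sec:mds}

We now compute a subspace of $N$ containing the orbit of $H$, and from this the group $\Aut(X)$. A tower found by a search need not be compatible with automorphisms. For this reason we combine it with a second map, which is equivariant by construction.

\begin{construction}
\label{con:base}
Let $m\ge1$ and let $k$ be the dimension of the $\KK(X)$-vector space spanned by $\Theta_m$. The $k$-fold exterior products of elements of $\Theta_m$ span a finite dimensional $\KK$-subspace of a line over $\KK(X)$. This defines a linear system without fixed components on $X$. Its class $D_m\in\Cl(X)$ is movable and $\Aut(X)$-invariant; for $k=0$ it is zero. We can compute it, since $\Theta_m$ is the space of sections of the reflexive hull of $(\Omega^1_X)^{\otimes m}$.

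For $l\ge1$, let $B\subseteq\PP^s$ be the image of the rational map given by the complete linear system $|lD_m|$. The map $X\dashrightarrow B$ is equivariant with respect to a homomorphism from $\Aut(X)$ to the stabilizer $Q\subseteq\PGL(s+1)$ of $B$. We call $B$ an \emph{invariant base} of weight $m$ if $B$ is normal, $\KK(B)$ is algebraically closed in $\KK(X)$ and the map becomes a morphism $X'\to B$ on some small modification $X'$ of $X$.

Invariant bases exist for every weight $m$, and their function fields contain all tensor ratios of weight $m$.
\end{construction}

\begin{proof}
By (M3), every sufficiently divisible $l$ gives an invariant base. If $\sigma\neq0$ and $\varphi\sigma$ lie in $\Theta_m$, then extend $\sigma$ to a $\KK(X)$-basis by $\sigma_2,\dots,\sigma_k\in\Theta_m$. The products $\varphi\sigma\wedge\sigma_2\wedge\dots\wedge\sigma_k$ and $\sigma\wedge\sigma_2\wedge\dots\wedge\sigma_k$ exhibit $\varphi$ as a ratio of sections of $D_m$, hence of $lD_m$.
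\end{proof}

\begin{construction}
\label{con:span}
Consider a tower and an invariant base such that $\KK(T)\subseteq\KK(B)$ and the induced map $f\colon Y\to B$ is a morphism. Choose a smooth dense open $B^\circ\subseteq B$ over which $f$ is smooth. Set $Y^\circ:=f^{-1}(B^\circ)$ and $r:=n-\dim(B)$. Let $M_1,\dots,M_k$ be divisors on $Z$ whose restrictions span $N^1(Z_\tau)_\QQ$.

Let $\EE_0$ be the finite set of those prime divisors on $Y$ which are $\pi$-exceptional, lie in the complement of $U\cap Y^\circ$ or occur in some $h^*M_j$. On $B^\circ$, choose divisors representing the finitely many classes
$$
f_*(E_0\cdots E_r)|_{B^\circ}, \qquad\qquad \bigl(\beta_* f_*((\pi^*H)^{r+1})\bigr)|_{B^\circ},
$$
where $E_0,\dots,E_r\in\EE_0$ and $\beta$ runs through representatives of $Q/Q^0$. Let $\EE$ consist of $\EE_0$ and the closures in $Y$ of the pullbacks of these divisors.
\end{construction}

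\begin{proposition}
\label{prop:span}
In the setting of Construction~\ref{con:span}, the class $\pi^*g^*H$ lies in the span of $\EE$ in $\Pic(Y)_\QQ$ for every $g\in\Aut(X)$.
\end{proposition}

Call a prime divisor on $X$ or $Y$ \emph{vertical} if it does not dominate $B$. We first determine the line bundles of $X$ up to vertical divisors.

\begin{lemma}
\label{lem:vertical}
If $M\in\Pic(Y)_\QQ$ is numerically trivial on the generic fiber of $f$, then it lies in the span of the $\pi$-exceptional and the vertical prime divisors.
\end{lemma}

\begin{proof}
Let $V\subseteq\Cl(X)_\QQ$ be the span of the vertical prime divisors, and let $A$ be ample on $Y$. For rational $\varepsilon>0$, the classes $\pm M+\varepsilon A$ are ample on the generic fiber. Hence their pushforwards lie in $\Eff(X)+V$. This cone is closed by (M1), so it contains $\pm\pi_*M$. Write $\pm\pi_*M=E_\pm$ modulo $V$ with effective $\QQ$-divisors $E_\pm$ having no vertical component. Then the class of $E_++E_-$ lies in $V$. On the generic fiber of $X'\to B$, which is normal and projective, a multiple of $E_++E_-$ is thus effective and principal, hence zero. It follows that $E_\pm=0$ and $\pi_*M\in V$.
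\end{proof}

\begin{lemma}
\label{lem:relative}
For every line bundle $L$ on $X$, there are a rational combination $E$ of $\EE_0$ and a class $M\in\Pic(B^\circ)_\QQ$ with $\pi^*L=E+f^*M$ in $\Pic(Y^\circ)_\QQ$.
\end{lemma}

\begin{proof}
Intersect the rational equivalence of Definition~\ref{def:tower} with the first Chern class of the pullback of $L$, and push forward to $U$. This gives
$$
a\,\pi^*L|_U \ = \ h^*L'|_U, \qquad\qquad
L' \ := \ {\rm pr}_{Z*}\bigl(c_1({\rm pr}_X^*L)\cap\alpha\bigr) \ \in \ \Pic(Z).
$$
Write $L'$ as a rational combination of the $M_j$ plus a class $L''$ which is numerically trivial on $Z_\tau$. Since $\KK(T)\subseteq\KK(B)$, the generic fiber of $f$ maps to the base change of $Z_\tau$ to $\KK(B)$. So Lemma~\ref{lem:vertical} applies to $h^*L''$. Altogether, $\pi^*L$ lies in the span of $\EE_0$ and the vertical prime divisors. As $Y^\circ\to B^\circ$ is smooth with connected fibers, every vertical prime divisor of $Y^\circ$ is a pullback.
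\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
For a line bundle $L$ on $X$, set $\delta(L):=f_*((\pi^*L)^{r+1})\in\Cl(B)$. By the projection formula, this class can also be computed on the graph of $X\dashrightarrow B$, on which $\Aut(X)$ acts. Thus $\delta(g^*H)$ is a $Q$-translate of $\delta(H)$. The connected linear algebraic group $Q^0$ acts trivially on $\Cl(B)$. Hence $\delta(g^*H)=\beta_*\delta(H)$ for one of the chosen representatives $\beta$.

Write $\pi^*g^*H=E+f^*M$ on $Y^\circ$ as in Lemma~\ref{lem:relative}. The degree $e$ of $E^r$ on a general fiber of $f$ equals that of $(\pi^*g^*H)^r$. It is positive, because $g^*H$ is ample and $\pi$ maps this fiber birationally onto its image. Expanding the $(r+1)$-st power and pushing forward, we obtain
$$
\beta_*\delta(H) \ = \ f_*(E^{r+1})+(r+1)\,e\,M \qquad\text{in } \Pic(B^\circ)_\QQ ;
$$
the other terms vanish for dimension reasons. So $M$ lies in the span of the classes listed in Construction~\ref{con:span}. This proves the assertion on $Y^\circ$, and $\EE_0$ contains all prime divisors in $Y\setminus Y^\circ$.
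\end{proof}

To return from $Y$ to $X$, we use a standard descent statement. Its hypothesis holds for Mori dream spaces, by (M2) with $A=H$.

\begin{lemma}
\label{lem:descent}
Let $\pi\colon Y\to X$ be a resolution of a normal projective variety such that $\bigoplus_{i\ge0}\OO_X(iD)$ is a finitely generated $\OO_X$-algebra for every Weil divisor $D$. Then every divisor $E$ on $Y$ of degree zero on all $\pi$-contracted curves is the pullback of a $\QQ$-Cartier divisor.
\end{lemma}

\begin{proof}
By~\cite[Lemma~6.2]{KM}, there is a small projective birational morphism $X^+\to X$ such that the strict transform $E^+$ of $\pi_*E$ is $\QQ$-Cartier and relatively ample. On a common resolution of $Y$ and $X^+$, the difference of the pullbacks of $E$ and $E^+$ is exceptional and numerically trivial over $X^+$. By the negativity lemma, it is zero. Thus $E^+$ is numerically trivial over $X$, which forces $X^+=X$.
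\end{proof}

\begin{algorithm}[Computing a subspace containing the orbit of $H$]
\label{algo:span}
\emph{Input:} equations of a Mori dream space $X$.
\begin{itemize}
\item Search for a tower and an invariant base as in Construction~\ref{con:span} such that the algorithm of~\cite{PTvL} for the Picard number terminates on the geometric generic fiber of $q$.
\item Search for divisors over a finite Galois extension of $\KK(T)$ which span the rational numerical classes of this fiber. Let $M_1,\dots,M_k$ be the closures in $Z$ of the sums of their conjugates.
\item Compute the set $\EE$ and its span $W_Y\subseteq N^1(Y)_\QQ$.
\item Search for finitely many $\pi$-contracted curves $C_i$ and line bundles $L_j$ on $X$, including $H$, such that every class in $W_Y$ of degree zero on all $C_i$ lies in the span of the $\pi^*L_j$.
\end{itemize}
\emph{Output:} the span $W\subseteq N$ of the $L_j$. It contains $g^*H$ for all $g\in\Aut(X)$.
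\end{algorithm}

\begin{proof}
Towers and invariant bases are given by finite data, including the rational equivalence and the small modification. Their defining properties can be checked. In characteristic zero, the algorithm of~\cite{PTvL} terminates if the Tate conjecture holds, and its answer is correct whenever it terminates. Take the tower of Proposition~\ref{prop:tower} and an invariant base of the same weight, and blow up $Y$ to make $f$ a morphism. This shows that the first search succeeds.

The $M_j$ span $N^1(Z_\tau)_\QQ$, since this is the space of Galois invariant classes of the geometric generic fiber. The cycles in Construction~\ref{con:span} are computed by writing divisors as differences of very ample ones which meet properly. Finitely many contracted curves cut out the same subspace of $W_Y$ as all of them do. So the last search succeeds by Lemma~\ref{lem:descent}; its condition is tested with Remark~\ref{rem:num} on $Y$.

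By Proposition~\ref{prop:span}, each $\pi^*g^*H$ lies in $W_Y$. It has degree zero on the $C_i$, and $\pi^*$ is injective on $N$. Hence $g^*H\in W$.
\end{proof}

\begin{algorithm}[Computing the Hopf algebra of $\Aut(X)$]
\label{algo:mds}
\emph{Input:} equations of a Mori dream space $X$.
\begin{itemize}
\item Compute $W\subseteq N$ with Algorithm~\ref{algo:span}.
\item Search for a reduction cone $P$ in $W$ without walls.
\item Compute $\Iso_D(X,X)$ for all $D\in P(H^n)$. Choose representatives $g_1,\dots,g_t$ of the distinct components that occur.
\item Embed $X$ into a projective space $\PP^u$ by the complete linear system of $L:=g_1^*H+\dots+g_t^*H$.
\item Choose $e$ such that the ideal of $X\subseteq\PP^u$ is generated in degrees at most $e$. Compute the ideal $\mathfrak a\subseteq\OO(\PGL(u+1))$ expressing that its part of degree $e$ is preserved.
\end{itemize}
\emph{Output:} the algebra $\OO(\PGL(u+1))/\mathfrak a$. It is the Hopf algebra of $\Aut(X)$, which acts linearly on $X\subseteq\PP^u$.
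\end{algorithm}

\begin{proof}
The search succeeds by (M1) and Proposition~\ref{prop:exist}. By Proposition~\ref{prop:bound}, every class $g^*H$ lies in $P(H^n)$. So $g_1,\dots,g_t$ represent all components of $\Aut(X)$. The unit component acts trivially on $\Pic(X)$, because $\Pic^0(X)$ is trivial. Therefore the very ample class $L\in\Pic(X)$ is invariant, and $\Aut(X)$ is the stabilizer of $X$ in $\PGL(u+1)$. The last step computes this stabilizer by linear algebra, as in~\cite[Sec.~3]{HKW}. It is reduced, being a group scheme in characteristic zero.
\end{proof}

\section{Applications}
\label{sec:appl}

We give two applications. The first is the isomorphism problem for Mori dream spaces.

\begin{theorem}
\label{thm:iso}
There is an algorithm which, given equations of Mori dream spaces $X$ and $X'$ in characteristic zero, decides whether $X\cong X'$ and, if so, returns an isomorphism.
\end{theorem}

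\begin{proof}
The product $X\times X'$ is a Mori dream space, with class group $\Cl(X)\oplus\Cl(X')$ and Cox ring $\mathcal R(X)\otimes\mathcal R(X')$. Algorithm~\ref{algo:mds} gives representatives $g_i$ of the components of $\Aut(X\times X')$. Fix $x'_0\in X'$ and test whether one of the morphisms
$$
X\to X', \qquad x\mapsto {\rm pr}_{X'}(g_i(x,x_0'))
$$
is an isomorphism. If there is an isomorphism $\varphi\colon X\to X'$, then some $g_i$ lies in the component of $(x,x')\mapsto(\varphi^{-1}(x'),\varphi(x))$. This $g_i$ passes the test, because $\Aut(X\times X')^0=\Aut(X)^0\times\Aut(X')^0$, see~\cite[Sec.~7.2]{Bri}.
\end{proof}

The second application concerns varieties which need not be Mori dream spaces, but whose Picard number is computable.

\begin{corollary}
\label{cor:cy}
Let $X$ be of polyhedral type in characteristic zero. Assume that $X$ is smooth with $H^2(X,\OO_X)=0$, or that $X$ is klt with numerically trivial canonical class. Then Algorithms~\ref{algo:aut} and~\ref{algo:iso} need only equations as input.
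\end{corollary}

\begin{proof}
In the first case, $\rho(X)=h^1(X,\Omega^1_X)$. In the second case, take a resolution $\pi\colon Y\to X$. By Lemma~\ref{lem:tate} and~\cite{PTvL}, we can compute a basis of $N^1(Y)_\QQ$. The hypothesis of Lemma~\ref{lem:descent} holds for klt varieties by~\cite{BCHM}. So the last step of Algorithm~\ref{algo:span}, run with $W_Y=N^1(Y)_\QQ$, returns line bundles spanning $N$.
\end{proof}

\begin{example}
The Morrison--Kawamata cone conjecture predicts that every klt projective variety with numerically trivial canonical class is of polyhedral type. By~\cite{Ga}, this holds for the quasi-\'etale quotients of products of abelian varieties and primitive symplectic varieties with $b_2\ge5$. So Corollary~\ref{cor:cy} applies to them unconditionally. By~\cite{To}, it also applies to all smooth rational surfaces underlying a klt Calabi--Yau pair.

In positive characteristic, Algorithm~\ref{algo:aut} computes the possibly nonreduced automorphism group scheme of any Mori dream space from its equations and its Picard number. For Enriques surfaces, it needs only equations in every characteristic, since the Picard number is ten and the cone conjecture holds~\cite{BMS}.
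\end{example}

\end{document}
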